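\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\di{\partial}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the Mergelyan theorem \\[1mm] for holomorphic Legendrian curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of Forstneri\v c's Mergelyan theorem for Legendrian immersions from admissible sets in Riemann surfaces to complex contact manifolds, including interpolation and approximation by embeddings. The given curve is first approximated by an arbitrary holomorphic curve, which is then made Legendrian by sliding its points along a vector field tangent to the contact distribution. The sliding time is found pointwise as a simple zero of a holomorphic function of one variable, so no period problem arises. The proof needs one derivative fewer than the original one.

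\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Legendrian curve, complex contact manifold, Mergelyan theorem, admissible set

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} Primary 32E30, 53D10. Secondary 30E10, 32H02.}
\end{quote}

\section{Introduction}\label{sec:intro}

Let $X$ be a complex manifold of dimension $2n+1\ge 3$, let $\xi\subset TX$ be a holomorphic hyperplane subbundle, and let $\eta:TX\to L=TX/\xi$ be the quotient map, regarded as a $1$-form with values in the line bundle $L$. One calls $(X,\xi)$ a {\em complex contact manifold} if $d\eta_0$ is nondegenerate on $\xi$ for every local holomorphic $1$-form $\eta_0$ with kernel $\xi$. Following \cite{Forstneric2022}, we call a curve tangent to $\xi$ {\em Legendrian}, whatever the value of $n$. Our curves are parameterised by the following sets.

\begin{definition}[Admissible sets]\label{def:admissible}
A compact set $S\ne M$ in a connected Riemann surface $M$ is {\em admissible} if $S=K\cup E$, where $K$ consists of finitely many disjoint compact domains with piecewise smooth boundaries, and $E=\overline{S\setminus K}$ consists of finitely many disjoint smooth Jordan arcs and closed Jordan curves. These may meet $K$ only at endpoints, where they must be transverse to $bK$.
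\end{definition}

Put $T_pS=T_pM$ for $p\in K$ and $T_pS=T_pE$ for $p\in S\setminus K$. For a complex manifold $Y$, let $\Ascr^k(S,Y)$ be the space of maps $S\to Y$ that are holomorphic in the interior $\mathring S$ and extend to $\Cscr^k$ maps near $S$. We write $\Ascr^k(S)$ when $Y=\C$. A map $f\in\Ascr^1(S,X)$ is a {\em Legendrian immersion} if $df_p$ maps $T_pS$ injectively into $\xi_{f(p)}$ for every $p\in S$.

We shall prove the following result.

\begin{theorem}\label{th:main}
Let $S$ be an admissible set in a Riemann surface $M$, let $(X,\xi)$ be a complex contact manifold, and let $f\in\Ascr^{r+1}(S,X)$, $r\ge 1$, be a Legendrian immersion. Fix a finite set $A\subset S$ and an integer $m\ge 0$. Then $f$ is a limit in $\Cscr^r(S,X)$ of holomorphic Legendrian immersions $\tilde f:U\to X$, each defined on an open neighbourhood $U\subset M$ of $S$, which equal $f$ on $A$ and have the same $m$-jet as $f$ at every point of $A\cap\mathring S$. If $f$ is injective on $A$, these immersions can be taken to be embeddings.
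\end{theorem}

For $f\in\Ascr^{r+2}(S,X)$ and $r\ge 2$, this is the main theorem of Forstneri\v c \cite[Theorem 1.2]{Forstneric2022}. His proof thickens $f$ to a tube, brings the contact form on the tube into a partial normal form, and integrates a family of differential equations over $S$. Their periods on a specially constructed Runge homology basis are then killed by a degree argument. Embeddings come from the general position theorem of Alarc\'on and Forstneri\v c \cite[Theorem 1.2]{AF2019}, which rests on Darboux charts around Legendrian curves and on a further control of periods. We know of no other proof for general $X$. For the standard structure on $\C^{2n+1}$, the approximation theorem is due to Alarc\'on, Forstneri\v c and L\'opez \cite{AFLopez2017}, with no loss of derivatives, and jet interpolation was added by Svetina \cite{Svetina2023}.

The proof of Theorem \ref{th:main} given in Section \ref{sec:proof} uses none of these results or constructions. Here is the idea. Let $V$ be a holomorphic vector field tangent to $\xi$, with flow $\phi_t$, and let $g$ be a holomorphic curve close to $f$. We look for a Legendrian curve of the form
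\[
	p\longmapsto \phi_{t(p)}(g(p)).
\]
The derivative of the unknown function $t$ enters the velocity of this curve only through the term $t'V$, which is annihilated by $\eta$. The Legendrian condition is therefore not a differential equation for $t$, but a scalar equation for the number $t(p)$ at each point separately. If $d\eta(V,f')\ne0$, it has a unique small solution, which is automatically holomorphic and single-valued. We obtain a Legendrian curve $\Phi(g,g')$, where $\Phi$ is a fixed holomorphic submersion (Lemma \ref{lem:correction}). As $g$ is unconstrained, approximation, interpolation and general position reduce to their ordinary versions. To have a global field $V$, we first lift the problem to a domain in $\C^N$ (Lemma \ref{lem:lift}).

The model for $\Phi$ is the classical recovery of a Legendrian curve from its front. For the form $dw-y\,dx$ on $\C^3$ and $V=\di/\di y$, the procedure just replaces the component $y$ of a curve by $w'/x'$; see \cite{HMW} for a use of this in smooth approximation. Bryant's formula \cite{Bryant1982} for Legendrian curves in $\CP^3$ is of the same nature, and Alarc\'on, Forstneri\v c and L\'arusson \cite{AFLarusson2021} used it to prove Runge theorems in $\CP^3$. The infinitesimal form of our argument is Gromov's observation that the linearised tangency equation can be solved algebraically by variations tangent to the distribution \cite[p.\ 338]{Gromov1986}. He combined it with Nash's implicit function theorem; in our situation the ordinary one suffices. The passage to $\C^N$ through a Stein neighbourhood of the graph is a standard device \cite{Poletsky2013,Forstneric2019}, and such a neighbourhood is also used in \cite{Forstneric2022} to trivialise $L$. The final transversality argument follows the usual scheme, as in \cite{AF2019,AFLopez2017}.

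\section{Preliminaries}\label{sec:prelim}

\subsection{Derivatives on admissible sets}
If $M$ is compact, we remove from it a point outside $S$. Thus $M$ is an open Riemann surface, and it carries a holomorphic $1$-form $\theta$ without zeros. For $h\in\Ascr^k(S)$, $k\ge1$, define $h'$ by $dh=h'\theta$ on the spaces $T_pS$.

We have $h'\in\Ascr^{k-1}(S)$. Indeed, extend $h$ and write $dh=h_1\theta+h_2\bar\theta$. Then $h_2=0$ on $K$, so $h'=h_1+\chi h_2$ on $S$, where $\chi$ is a smooth function on $M$ with $\bar\theta=\chi\theta$ on $TE$. Convergence in $\Cscr^k(S)$ means uniform convergence on $S$ of $h,h',\ldots,h^{(k)}$. For maps to manifolds these notions are read in charts. By the chain rule, postcomposition with a holomorphic map preserves $\Cscr^k$ convergence. In this notation, $f$ is a Legendrian immersion exactly when $f'(p)\in\xi_{f(p)}\setminus\{0\}$ for all $p\in S$.

\subsection{Tools from complex analysis}
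We use the following textbook facts about a Stein manifold $Z$ (see \cite{Forstneric2017}).
\begin{itemize}
\item $Z$ embeds as a closed submanifold of some $\C^N$, and it is then a holomorphic retract of an open neighbourhood (Docquier--Grauert).
\item A topologically trivial holomorphic line bundle on $Z$ is holomorphically trivial (Oka).
\item Finitely many functions without common zeros generate the unit ideal of $\Oscr(Z)$, and finite jets of a holomorphic function can be prescribed on a finite set (Cartan's Theorem B).
\end{itemize}
We also need two results on admissible sets, neither of which involves contact geometry. Both are used in \cite{Forstneric2022} as well.

\begin{theorem}[Mergelyan theorem for functions, {\cite[Theorem 16]{FFW2020}}]\label{th:functions}
For $k\ge1$, every function in $\Ascr^k(S)$ is a limit in $\Cscr^k(S)$ of functions holomorphic near $S$.
\end{theorem}

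\begin{theorem}[Poletsky, {\cite[Theorem 3.1]{Poletsky2013}}]\label{th:Poletsky}
If $Y$ is a complex manifold, the graph of every map in $\Ascr^1(S,Y)$ has a basis of open Stein neighbourhoods in $M\times Y$.
\end{theorem}

Poletsky states his theorem for maps on Stein compacts which are locally uniform limits of holomorphic maps. On admissible sets this hypothesis follows from the classical Mergelyan theorem, applied in charts; see also \cite[Sect.\ 2]{Forstneric2019}.

The next lemma is a known consequence of a theorem of Arens \cite{Arens1958}. We include a proof.

\begin{lemma}\label{lem:Bezout}
If $b_1,\ldots,b_l\in\Ascr^1(S)$ have no common zeros, there are functions $c_1,\ldots,c_l$, holomorphic near $S$, such that $\sum_j c_jb_j$ has no zeros on $S$.
\end{lemma}

\begin{proof}
The graph of $b=(b_1,\ldots,b_l)$ has a Stein neighbourhood in $M\times(\C^l\setminus\{0\})$. On it there are holomorphic functions $e_j$ with $\sum_j e_j(p,w)w_j=1$. Let $c_j$ be a close approximation of the function $p\mapsto e_j(p,b(p))$, given by Theorem \ref{th:functions}.
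\end{proof}

\section{Making a holomorphic curve Legendrian}\label{sec:correction}

Throughout this section, $f$ is as in Theorem \ref{th:main}.

\begin{lemma}\label{lem:lift}
There are an open set $\Omega\subset\C^N$, a holomorphic submersion $\pi:\Omega\to X$, a map $F\in\Ascr^{r+1}(S,\Omega)$ with $\pi\circ F=f$, and a holomorphic $1$-form $\alpha$ and a holomorphic vector field $V$ on $\Omega$, such that
\begin{enumerate}[\rm (a)]
\item $\ker\alpha=(d\pi)^{-1}(\xi)$ and $\alpha(V)=0$ on $\Omega$;
\item $d\alpha_{F(p)}(V,F'(p))\ne0$ for every $p\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ extends continuously to a neighbourhood of $S$ in $M$, and complex line bundles on open Riemann surfaces are topologically trivial. Hence the pullback of $L$ to $M\times X$ has a continuous section without zeros over the graph of $f$. This section extends without zeros to a neighbourhood $Z$ of the graph, which we may take to be Stein by Theorem \ref{th:Poletsky}. So the pullback of $L$ is holomorphically trivial on $Z$.

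Embed $Z$ in $\C^N$, and choose an open neighbourhood $\Omega$ of $Z$ with a holomorphic retraction
\[
	(\mu,\pi):\Omega\longrightarrow Z\subset M\times X .
\]
A retraction is a submersion along $Z$, so we may assume that it is one on $\Omega$. Put $F(p)=(p,f(p))\in Z\subset\Omega$. Then $\mu(F(p))=p$ and $\pi(F(p))=f(p)$. Since $\pi^*L$ is trivial, $\pi^*\eta$ becomes a scalar $1$-form $\alpha=\sum_i\alpha_i\,dx_i$ without zeros, whose kernel is $(d\pi)^{-1}(\xi)$. The vector fields $\alpha_i\,\di/\di x_k-\alpha_k\,\di/\di x_i$ span this kernel at every point. List them as $V_1,\ldots,V_l$ and set
\[
	b_j(p)=d\alpha_{F(p)}(V_j,F'(p)),\qquad p\in S.
\]

These functions belong to $\Ascr^r(S)$, and they have no common zeros. Indeed, locally we have $\alpha=\kappa\,\pi^*\eta_0$, where $\ker\eta_0=\xi$ and $\kappa$ is a function without zeros. Since $V_j$ and $F'$ lie in $\ker\alpha$, we get $b_j=\kappa\,d\eta_0(d\pi(V_j),f')$. The vectors $d\pi(V_j)$ span $\xi$, the vector $f'$ is a nonzero element of $\xi$, and $d\eta_0$ is nondegenerate on $\xi$, so some $b_j$ is nonzero.

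Let $c_j$ be given by Lemma \ref{lem:Bezout}. Shrink $\Omega$ around $F(S)$ so that the functions $c_j\circ\mu$ are defined on it, and take $V=\sum_j(c_j\circ\mu)V_j$. Then $\alpha(V)=0$, and the expression in (b) equals $\sum_jc_j(p)b_j(p)\ne0$.
\end{proof}

We now come to the main point. Consider the compact set
\[
	J=\{(F(p),F'(p)):p\in S\}\subset\Omega\times\C^N .
\]
Since $f$ is Legendrian, $\alpha_x(v)=0$ for all $(x,v)\in J$.

\begin{lemma}\label{lem:correction}
There are an open neighbourhood $W\subset\Omega\times\C^N$ of $J$ and a holomorphic submersion $\Phi:W\to X$ with the following properties.
\begin{enumerate}[\rm (i)]
\item If $(x,v)\in W$ and $\alpha_x(v)=0$, then $\Phi(x,v)=\pi(x)$. In particular, $\Phi(F,F')=f$.
\item If $U\subset M$ is open and $g:U\to\Omega$ is a holomorphic map such that $(g,g')$ takes values in $W$, then the holomorphic curve $\Phi(g,g'):U\to X$ is Legendrian.
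\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_t$ be the local flow of $V$ in complex time. The function
\[
	\lambda(x,v,t)=(\phi_t^*\alpha)_x(v)=\alpha_{\phi_t(x)}\bigl((d\phi_t)_x v\bigr)
\]
is holomorphic near $J\times\{0\}$. Cartan's formula and $\alpha(V)=0$ give
\[
	\lambda(x,v,0)=\alpha_x(v),\qquad \frac{\di\lambda}{\di t}(x,v,0)=d\alpha_x(V,v).
\]
By Lemma \ref{lem:lift}(b), the function $\lambda(x,v,\cdot)$ has a simple zero at $t=0$ for every $(x,v)\in J$. As $J$ is compact, there is an $\epsilon>0$ such that these functions are all defined and have no other zeros on the disc $|t|\le\epsilon$. By Rouch\'e's theorem, for $(x,v)$ in a neighbourhood $W$ of $J$ the function $\lambda(x,v,\cdot)$ has exactly one zero $\tau(x,v)$ in this disc, and this zero is simple. By the implicit function theorem, $\tau$ is holomorphic on $W$. Define
\[
	\Phi(x,v)=\pi\bigl(\phi_{\tau(x,v)}(x)\bigr).
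\]

If $\alpha_x(v)=0$, then $\tau(x,v)=0$ by uniqueness, which proves (i). Thus on the vector bundle $\ker\alpha\subset\Omega\times\C^N$, which contains $J$, the map $\Phi$ is the bundle projection followed by $\pi$. Hence $d\Phi$ is surjective at the points of $J$, and on all of $W$ after shrinking $W$.

To prove (ii), put $t=\tau(g,g')$ and $G(p)=\phi_{t(p)}(g(p))$. The chain rule gives $G'=(d\phi_t)_g\,g'+t'\,V(G)$, and therefore
\[
	\alpha_G(G')=\lambda(g,g',t)+t'\,\alpha_G(V)=0+0=0 .
\]
By Lemma \ref{lem:lift}(a), the curve $\pi\circ G=\Phi(g,g')$ is tangent to $\xi$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $F$ and $\Phi:W\to X$ be as in Section \ref{sec:correction}.

\subsection{Approximation and interpolation}
Theorem \ref{th:functions} gives maps $g_\nu$ to $\C^N$, holomorphic near $S$, which converge to $F$ in $\Cscr^{r+1}(S)$. We can arrange that
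\begin{equation}\label{eq:jets}
	g_\nu^{(j)}(p)=F^{(j)}(p)\quad\text{for }\
	\begin{cases} 0\le j\le 1, & p\in A,\\ 0\le j\le m+1, & p\in A\cap\mathring S.\end{cases}
\end{equation}
Indeed, the finitely many errors in \eqref{eq:jets} tend to zero, by $\Cscr^1$ convergence in the first case and by the Cauchy estimates in the second. We cancel them by adding to $g_\nu$ a linear combination of finitely many fixed holomorphic maps $M\to\C^N$, with coefficients tending to zero.

Now $(g_\nu,g_\nu')\to(F,F')$ in $\Cscr^r(S)$. For large $\nu$ the map $\Phi(g_\nu,g_\nu')$ is therefore defined and holomorphic near $S$. By Lemma \ref{lem:correction} it is Legendrian, and
\[
	\Phi(g_\nu,g'_\nu)\longrightarrow\Phi(F,F')=f\quad\text{in }\Cscr^r(S,X).
\]
Since $r\ge1$, it is an immersion near $S$ for large $\nu$. By \eqref{eq:jets}, the maps $(g_\nu,g_\nu')$ and $(F,F')$ have the same values on $A$ and the same $m$-jets on $A\cap\mathring S$. The same is then true of $\Phi(g_\nu,g'_\nu)$ and $f$. This proves the first assertion of the theorem.

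\subsection{Embeddings}
Assume that $f$ is injective on $A$. Fix $g=g_\nu$ with $\nu$ large, and an open neighbourhood $U\Subset M$ of $S$ such that $\Phi(g,g')$ is defined and is an immersion near $\overline U$. Choose a holomorphic embedding $\iota:M\to\C^d$ and a function $u\in\Oscr(M)$ which has zeros of order $m+2$ at the points of $A$ and no other zeros. Consider the finite dimensional vector space
\[
	H=\{u\cdot(P\circ\iota) \,:\, P:\C^d\to\C^N\text{ is a polynomial map of degree}\le3\}.
\]
It has the following property.
\begin{enumerate}
\item[($*$)] If $p\in M\setminus A$ and $q\in M\setminus\{p\}$, then $(h(p),h'(p))$ takes every value in $\C^{2N}$ as $h$ runs through the elements of $H$ with $h(q)=h'(q)=0$.
\end{enumerate}
To see this, take $P=\ell^2Q$, where $\ell$ is an affine function vanishing at $\iota(q)$ but not at $\iota(p)$, and $Q:\C^d\to\C^N$ is an arbitrary affine map.

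For $h$ in a small open ball $B\subset H$ around $0$, the map
\[
	f_h=\Phi(g+h,g'+h'):U\longrightarrow X
\]
is a holomorphic Legendrian immersion. It satisfies the interpolation conditions, because $g+h$ still satisfies \eqref{eq:jets}. Put $D=\{(p,q)\in(U\setminus A)\times U:p\ne q\}$ and consider the holomorphic map
\[
	\Psi:D\times B\longrightarrow X\times X,\qquad \Psi(p,q,h)=(f_h(p),f_h(q)).
\]
Since $\Phi$ is a submersion, ($*$) shows that at every point the image of $d\Psi$ contains $T_{f_h(p)}X\times\{0\}$. So $\Psi$ is transverse to the diagonal. The preimage of the diagonal is then empty or a complex manifold of dimension
\[
	\dim H+2-\dim X<\dim H,
\]
and its projection to $B$ has measure zero.

Choose $h\in B$ outside this projection and as close to $0$ as desired. Then $f_h$ separates any two distinct points of $U$ that do not both lie in $A$. It also separates the points of $A$, where it equals $f$. Thus $f_h$ is an injective immersion on $U$, and hence an embedding on any open neighbourhood $U'\Subset U$ of $S$. Since $f_h\to\Phi(g,g')$ in $\Cscr^r(S,X)$ as $h\to0$, the proof is complete. \qed

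\begin{remark}
One derivative is lost because $\Phi(g,g')$ involves $g'$; we do not claim that this loss is necessary. Apart from the inequality $\dim X\ge3$, the contact condition was used only once, to show that the functions $b_j$ in Lemma \ref{lem:lift} have no common zeros. Hence Theorem \ref{th:main} holds, with the same proof, for any holomorphic hyperplane subbundle $\xi\subset TX$ and any $f\in\Ascr^{r+1}(S,X)$ tangent to $\xi$ whose velocity $f'$ never lies in the kernel of $d\eta_0|_\xi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF2019}
A.~Alarc\'on and F.~Forstneri\v c.
Darboux charts around holomorphic Legendrian curves and applications.
{\em Int. Math. Res. Not. IMRN}, (3):893--922, 2019.

\bibitem{AFLarusson2021}
A.~Alarc\'on, F.~Forstneri\v c, and F.~L\'arusson.
Holomorphic Legendrian curves in $\mathbb{CP}^3$ and superminimal surfaces in $\mathbb S^4$.
{\em Geom. Topol.}, 25(7):3507--3553, 2021.

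\bibitem{AFLopez2017}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
Holomorphic Legendrian curves.
{\em Compos. Math.}, 153(9):1945--1986, 2017.

\bibitem{Arens1958}
R.~Arens.
The maximal ideals of certain function algebras.
{\em Pacific J. Math.}, 8:641--648, 1958.

\bibitem{Bryant1982}
R.~L. Bryant.
Conformal and minimal immersions of compact surfaces into the $4$-sphere.
{\em J. Differential Geom.}, 17(3):455--473, 1982.

\bibitem{FFW2020}
J.~E. Forn{\ae}ss, F.~Forstneri\v c, and E.~F. Wold.
Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan.
In {\em Advancements in Complex Analysis}, pages 133--192. Springer, Cham, 2020. arXiv:1802.03924.

\bibitem{Forstneric2017}
F.~Forstneri\v c.
{\em Stein Manifolds and Holomorphic Mappings}, 2nd edition.
Springer, Cham, 2017.

\bibitem{Forstneric2019}
F.~Forstneri\v c.
Mergelyan's and Arakelian's theorems for manifold-valued maps.
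{\em Mosc. Math. J.}, 19(3):465--484, 2019. arXiv:1801.04773.

\bibitem{Forstneric2022}
F.~Forstneri\v c.
Mergelyan approximation theorem for holomorphic Legendrian curves.
{\em Anal. PDE}, 15(4), 2022. arXiv:2001.04379.

\bibitem{Gromov1986}
M.~Gromov.
{\em Partial Differential Relations}.
Springer, Berlin, 1986.

\bibitem{HMW}
N.~Hungerb\"uhler, T.~Mettler, and M.~Wasem.
Convex integration and Legendrian approximation of curves.
arXiv:1507.07661.

\bibitem{Poletsky2013}
E.~A. Poletsky.
Stein neighborhoods of graphs of holomorphic mappings.
{\em J. Reine Angew. Math.}, 684:187--198, 2013. arXiv:1107.5034.

\bibitem{Svetina2023}
A.~Svetina.
Approximation of holomorphic Legendrian curves with jet-interpolation.
arXiv:2305.09415.

\end{thebibliography}

\end{document}
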